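# A short proof of Bannister's nonvanishing theorem for $\lim^n\mathbf A$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bannister proved that $\lim^n\mathbf A\neq0$ if $\mathfrak d=\aleph_n$ and $w\diamondsuit(S^{k+1}_k)$ holds for $1\le k<n$. We give a short proof that uses neither Hausdorff gaps nor elementary submodels. The first step of the induction rests instead on the fact that a function on $\omega$ has only countably many forward orbits. As a by-product, we show that $\mathfrak b=\mathfrak d=\aleph_2$ implies $\lim^2\mathbf A\ne0$ without any guessing principle.

## 1. Introduction

The inverse system $\mathbf A$ of Mardešić and Prasolov [9] is indexed by $(\omega^\omega,\le)$. Its groups are $\mathbf A_f=\bigoplus_{i<\omega}\mathbb Z^{f(i)}$ and its maps are the projections.

Let $S^{k+1}_k=\{\alpha<\omega_{k+1}:\operatorname{cf}\alpha=\omega_k\}$. For stationary $S\subseteq\kappa$, the weak diamond $w\diamondsuit(S)$ says that for every $F\colon2^{<\kappa}\to2$ there is $g\in2^\kappa$ such that, for every $t\in2^\kappa$, the set $\{\alpha\in S:F(t|\alpha)=g(\alpha)\}$ is stationary.

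**Theorem 1** (Bannister [1]). *Let $1\le n<\omega$. If $\mathfrak d=\aleph_n$ and $w\diamondsuit(S^{k+1}_k)$ holds for $1\le k<n$, then $\lim^n\mathbf A\neq0$. In particular, $\diamondsuit(S^2_1)$ implies that $\lim^1\mathbf A\ne0$ or $\lim^2\mathbf A\ne0$.*

### Previous work

The case $n=1$ is due to Dow, Simon and Vaughan [7]. Bergfalk [2] obtained $\lim^2\mathbf A\neq0$ from $\mathfrak b=\mathfrak d=\aleph_2$ and $\diamondsuit(S^2_1)$. Veličković and Vignati [11] obtained $\lim^n\mathbf A\ne0$ from $\mathfrak b=\mathfrak d=\aleph_n$ and $w\diamondsuit(S^{k+1}_k)$ for all $k<n$, including $k=0$. Casarosa [4] weakened the hypothesis $\mathfrak b=\mathfrak d$. Casarosa and Lambie-Hanson [6] removed it, replacing chains by *ascending sequences*.

Bannister then removed the weak diamond for $k=0$. To my knowledge, his is the only previous proof of Theorem 1. It has four main ingredients:

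1. a quoted Hausdorff-gap theorem [10, Theorem 3.3.13], which gives a nontrivial coherent family along any strictly $\subseteq^*$-increasing $\omega_1$-chain;
2. nested chains of elementary submodels with a covering property, which supply cofinal $\omega_1$-chains at the bottom of the induction;
3. a computation of the cofinality of $\{y\wedge g:y\in M\cap\omega^\omega\}$ for such models $M$;
4. a stepping-up lemma for "triviality below $g$", proved by building a binary tree of coherent families.

Casarosa's recent $\clubsuit$-argument for $n=2$ [5] avoids chains, but finds its one-dimensional families by counting, using $2^{\aleph_0}<2^{\aleph_1}$. It falls back on [1] when that inequality fails.

### What is new

The main new step is a short ZFC construction of nontrivial coherent $1$-families that **does not require a chain** (§3.1). It replaces ingredient 1 and removes the need for ingredients 2 and 3. The induction can then run on a single elementary property of sequences of sets, called freeness. In place of ingredient 4, we define one family by the one-line recursion (4).

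The only result about derived limits that we quote is the standard ZFC translation of $\lim^n\mathbf A$ into coherent families. Everything else is proved, including the form of Goblot's theorem that [1] quotes. The proof of Theorem 1 occupies §§2–4. Section 5, which is not needed for it, removes the diamond from Bergfalk's theorem.

### Credit for ideas

Twisting by a nontrivial family of lower dimension comes from [2, 11]. Free sequences, a classical notion in topology and Boolean algebras, play the role of the ascending sequences of [6]. Lemma 4 uses a standard argument found in [3] and in [1, 5, 6]. I recall as folklore the observation that the "next element" functions of an uncountable almost disjoint family cannot be uniformized. Section 3.1 plants these functions inside a coherent family.

## 2. Coherent families

Let $X=\langle x_a:a\in J\rangle$ be a sequence of subsets of $\omega$. For $k\geq 0$, a *$k$-family* on $J$ is an alternating map $\Phi\colon J^k\to\mathbb Z^\omega$. In particular, a $0$-family is a single function $\omega\to\mathbb Z$. Put
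$$(d\Phi)(a_0,\dots,a_k)=\sum_{i\le k}(-1)^i\,\Phi(a_0,\dots,\widehat{a_i},\dots,a_k).$$
Then $d\Phi$ is a $(k+1)$-family and $dd\Phi=0$.

For $k\ge1$, write $\Phi\equiv\Phi'$ if, for every $s=(a_1,\dots,a_k)\in J^k$, the functions $\Phi(s)$ and $\Phi'(s)$ agree almost everywhere on $x_{a_1}\cap\dots\cap x_{a_k}$. Here "almost everywhere" means "with finitely many exceptions". A $k$-family $\Phi$ is

* *coherent on $X$* if $d\Phi\equiv0$;
* *trivial on $X$* if $\Phi\equiv d\Psi$ for some $(k-1)$-family $\Psi$.

Let $I_f=\{(i,j):j\le f(i)\}$, regarded as a subset of $\omega$ through a fixed bijection $\omega\times\omega\to\omega$.

**Fact** (see [2, Theorem 3.3] or [1, §2]). *For $n\ge1$, $\lim^n\mathbf A=0$ if and only if every coherent $n$-family on $\langle I_f:f\in\omega^\omega\rangle$ is trivial.*

In the usual formulation, each function is defined only on the relevant intersection. Extending by zero gives ours.

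### Slices

Suppose that $J$ is an ordinal and $\alpha\in J$. Put
$$X_\alpha=\langle x_\beta\cap x_\alpha:\beta<\alpha\rangle,$$
and let $\equiv_\alpha$ be the relation $\equiv$ for $X_\alpha$. For families on $\alpha$, the relation $\equiv$ implies $\equiv_\alpha$.

For a $k$-family $\Phi$ with $k\geq1$, let $\Phi|\alpha$ be its restriction to tuples from $\alpha$. Its *slice* $\Phi^\alpha$ is the $(k-1)$-family on $\alpha$ given by $\Phi^\alpha(s)=\Phi(\alpha,s)$. An alternating map is freely determined by its values on strictly decreasing tuples. So we may define a family by prescribing its slices arbitrarily, and the slices below $\alpha$ determine $\Phi|\alpha$.

The definition of $d$ gives
$$(d\Phi)^\alpha=\Phi|\alpha-d(\Phi^\alpha).$$
Since $\equiv$ can be checked slice by slice, we obtain, for a $(k+1)$-family $\Phi$ and a $k$-family $\Psi$ with $k\ge1$:
$$\Phi\text{ is coherent}\iff d(\Phi^\alpha)\equiv_\alpha\Phi|\alpha\quad\text{for all }\alpha\in J,\tag{1}$$
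$$\Phi\equiv d\Psi\iff d(\Psi^\alpha)\equiv_\alpha\Psi|\alpha-\Phi^\alpha\quad\text{for all }\alpha\in J.\tag{2}$$

The next lemma is Goblot's theorem [8], with the proof from [6, Proposition 2.7].

**Lemma 2.** *If $k\ge1$ and $|J|<\aleph_k$, then every coherent $k$-family $\Phi$ on $X$ is trivial.*

*Proof.* For $k=1$, assume $J\subseteq\omega$. Let $\psi(m)=\Phi(a)(m)$ for the least $a$ with $m\in x_a$, and let $\psi(m)=0$ if there is none. On $x_a$, the function $\psi$ is pieced together from the finitely many functions $\Phi(b)|(x_b\cap x_a)$ with $b\le a$. By coherence, it agrees almost everywhere there with $\Phi(a)$.

Now assume the lemma for $k$, and let $\Phi$ be a coherent $(k+1)$-family, where $J$ is an ordinal $\le\omega_k$. We choose the slices of $\Psi$ recursively to satisfy the right side of (2). At stage $\alpha$, the earlier choices give $d(\Psi|\alpha)\equiv\Phi|\alpha$. By (1), the $k$-family $\Psi|\alpha-\Phi^\alpha$ is therefore coherent on $X_\alpha$. As $|\alpha|<\aleph_k$, it is trivial on $X_\alpha$, and this provides $\Psi^\alpha$. ∎

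## 3. Nontrivial families on free sequences

Let $\prec$ be a linear order on $J$. For $u,v\subseteq J$, write $u\prec v$ if every element of $u$ precedes every element of $v$. Call $X$ *free* if
$$\bigcap_{b\in v}x_b\setminus\bigcup_{a\in u}x_a\quad\text{is infinite for all finite }u\prec v\text{ with }v\ne\emptyset.$$

**Theorem 3.** *Let $n\geq 1$ and assume $w\diamondsuit(S^{k+1}_k)$ for $1\le k<n$. If $X$ is free and $(J,\prec)$ has cardinality and cofinality $\aleph_n$, then there is a nontrivial coherent $n$-family on $X$.*

*Proof.* We use induction on $n$. First list $J$ without repetitions in type $\omega_n$, as follows. At a limit stage, take an element $\prec$-above all those listed so far. At any other stage, take the first unlisted element in a fixed well-ordering of $J$ of type $\omega_n$. Every element is eventually listed. Thus we may assume that $J=\omega_n$ and
$$\beta\prec\alpha\quad\text{whenever }\beta<\alpha\text{ and }\alpha\text{ is a limit ordinal.}\tag{3}$$

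### 3.1. The case $n=1$

For each limit $\alpha<\omega_1$, write $\alpha=\{\beta_i:i<\omega\}$. By freeness and (3), we can choose $m_0<m_1<\cdots$ with
$$m_i\in x_\alpha\setminus(x_{\beta_0}\cup\dots\cup x_{\beta_i}).$$
The infinite set $D_\alpha=\{m_i:i<\omega\}\subseteq x_\alpha$ has finite intersection with $x_\beta$ for each $\beta<\alpha$. In particular, the sets $D_\alpha$ are pairwise almost disjoint.

Define a coherent $1$-family $\Phi$ by recursion. At stage $\alpha$, use Lemma 2 to choose a function $\Phi(\alpha)$ that agrees with $\Phi(\beta)$ almost everywhere on $x_\beta$, for each $\beta<\alpha$. If $\alpha$ is a limit, modify this function on $D_\alpha$ so that it *sends each element of $D_\alpha$ to the next element of $D_\alpha$*. This changes only finitely many values on each earlier $x_\beta$, so coherence is preserved.

Suppose that $\psi\colon\omega\to\mathbb Z$ trivializes $\Phi$. Then $\psi$ agrees with $\Phi(\alpha)$ almost everywhere on $D_\alpha$. So each $D_\alpha$ has a tail of the form
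$$\{m,\ \psi(m),\ \psi(\psi(m)),\ \dots\}$$
for some $m\in\omega$. Two of the uncountably many sets $D_\alpha$ have the same $m$, and hence a common tail. This contradicts almost disjointness.

### 3.2. The case $n=k+1$, where $k\ge1$

Let $S=S^{k+1}_k$ and consider $\alpha\in S$. The sequence $X_\alpha$ is free with respect to $\prec$: if $u\prec v$ are finite subsets of $\alpha$, then $u\prec v\cup\{\alpha\}$ by (3).

Since $\operatorname{cf}\alpha>\omega$, the limit ordinals below $\alpha$ are cofinal in $\alpha$. By (3), they are also cofinal in $(\alpha,\prec)$, and the two orders agree on them. Hence $(\alpha,\prec)$ has cardinality and cofinality $\aleph_k$. By induction, fix a nontrivial coherent $k$-family $\Theta_\alpha$ on $X_\alpha$. For $\alpha\in\omega_n\setminus S$, put $\Theta_\alpha=0$.

For each $\alpha<\omega_n$ and each coherent $n$-family $\Xi$ on $X_\alpha$, Lemma 2 gives a $k$-family $T_\alpha(\Xi)$ with
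$$d\,T_\alpha(\Xi)\equiv_\alpha\Xi.$$
Choose it to depend only on the $\equiv_\alpha$-class of $\Xi$. For a $k$-family $\Psi$ on $\alpha$, let
$$F_\alpha(\Psi)=\begin{cases}1&\text{if }\Psi-T_\alpha(d\Psi)\text{ is trivial on }X_\alpha,\\0&\text{otherwise.}\end{cases}$$

By $w\diamondsuit(S)$, there is $g\colon\omega_n\to2$ such that every $k$-family $\Psi$ on $\omega_n$ satisfies $F_\alpha(\Psi|\alpha)=g(\alpha)$ for some $\alpha\in S$. To justify this, view $\Psi$ as a subset of $(\omega_n)^k\times\omega\times\mathbb Z$, and code it by an element of $2^{\omega_n}$ through a fixed bijection of that product with $\omega_n$. For club many $\alpha$, the bijection maps $\alpha^k\times\omega\times\mathbb Z$ onto $\alpha$, so the first $\alpha$ bits of the code determine $\Psi|\alpha$.

Now define an $n$-family $\Phi$ by the recursion
$$\Phi^\alpha=T_\alpha(\Phi|\alpha)+g(\alpha)\,\Theta_\alpha.\tag{4}$$
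Each slice so defined satisfies $d(\Phi^\alpha)\equiv_\alpha\Phi|\alpha$. By (1), every $\Phi|\alpha$ is therefore coherent, so the recursion continues at every stage and $\Phi$ is coherent.

Suppose that $\Phi\equiv d\Psi$. Then $T_\alpha(\Phi|\alpha)=T_\alpha(d(\Psi|\alpha))$ for all $\alpha$, so (2) and (4) give
$$\Psi|\alpha-T_\alpha\big(d(\Psi|\alpha)\big)\ \equiv_\alpha\ g(\alpha)\,\Theta_\alpha+d(\Psi^\alpha).$$
For $\alpha\in S$, the right side is trivial on $X_\alpha$ exactly when $g(\alpha)=0$. Thus $F_\alpha(\Psi|\alpha)=1-g(\alpha)$ for every $\alpha\in S$, contradicting the choice of $g$. ∎

## 4. Proof of Theorem 1

**Lemma 4.** *There is a sequence $\langle f_\alpha:\alpha<\mathfrak d\rangle$, cofinal in $(\omega^\omega,\le^*)$, such that $\langle I_{f_\alpha}:\alpha<\mathfrak d\rangle$ is free with respect to the usual order.*

*Proof.* Fix a dominating family $\{e_\alpha:\alpha<\mathfrak d\}$. We choose $f_\alpha\ge e_\alpha$ recursively. For finite sets $u<v$ of indices, possibly empty, write $h_u=\max_{\beta\in u}f_\beta$, with $h_\emptyset=0$, and
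$$E(u,v)=\{i<\omega:h_u(i)<f_\gamma(i)\text{ for all }\gamma\in v\}.$$
We keep all these sets infinite. Note that $E(u,\emptyset)=\omega$.

At stage $\alpha$, consider the functions
$$j\longmapsto h_u\big(\min\{i\in E(u,v):i\ge j\}\big),$$
where $u<v$ are finite subsets of $\alpha$. There are fewer than $\mathfrak d$ of them, so some $f_\alpha$ exceeds each of them infinitely often. By enlarging $f_\alpha$, we may assume that it is nondecreasing and that $f_\alpha\ge e_\alpha$.

Given $u<v$, there are thus arbitrarily large $j$ for which some $i\in E(u,v)$ with $i\ge j$ satisfies
$$h_u(i)<f_\alpha(j)\le f_\alpha(i).$$
So $E(u,v\cup\{\alpha\})$ is infinite, which completes the recursion.

Finally, for each $i\in E(u,v)$, the point $(i,h_u(i)+1)$ lies in $I_{f_\gamma}$ for all $\gamma\in v$ and in no $I_{f_\beta}$ with $\beta\in u$. This proves freeness. ∎

*Proof of Theorem 1.* Take $\langle f_\alpha:\alpha<\omega_n\rangle$ from Lemma 4. By Theorem 3, there is a nontrivial coherent $n$-family $\Phi$ on $\langle I_{f_\alpha}:\alpha<\omega_n\rangle$.

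The $f_\alpha$ are distinct by freeness. So we can choose $\rho\colon\omega^\omega\to\omega_n$ with $f\le^*f_{\rho(f)}$ for all $f$, and $\rho(f_\alpha)=\alpha$ for all $\alpha$. Put
$$\Phi'(p_1,\dots,p_n)=\Phi\big(\rho(p_1),\dots,\rho(p_n)\big)\qquad(p_1,\dots,p_n\in\omega^\omega).$$
Each set $I_f\setminus I_{f_{\rho(f)}}$ is finite, so $\Phi'$ is coherent on $\langle I_f:f\in\omega^\omega\rangle$. A trivialization of $\Phi'$, restricted to the indices $f_\alpha$, would trivialize $\Phi$. Hence $\lim^n\mathbf A\ne0$ by the Fact.

For the last assertion, $\diamondsuit(S^2_1)$ implies both $w\diamondsuit(S^2_1)$ and $\mathfrak d\le2^{\aleph_0}\le\aleph_2$. So the first assertion applies with $n=1$ or $n=2$. ∎

## 5. A by-product

Bannister [1] asks whether $\mathfrak d=\aleph_2$ alone implies $\lim^2\mathbf A\ne0$. A small change to (4) shows that it does when $\mathfrak b=\aleph_2$. We do not settle the case $\mathfrak b=\aleph_1$.

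**Theorem 5.** *If $\mathfrak b=\mathfrak d=\aleph_2$, then $\lim^2\mathbf A\neq0$.*

*Proof.* By §4, it suffices to obtain the conclusion of Theorem 3 for $n=2$. Keep $S=S^2_1$ and the $1$-families $\Theta_\alpha$ of §3.2, whose existence required no weak diamond. Fix a $\le^*$-increasing dominating sequence $\langle r_\alpha:\alpha<\omega_2\rangle$ of positive functions in $\omega^\omega$. Call a $1$-family $U$ on $\alpha$ *small* if $|U(\beta)|\le^*r_\alpha$ for all $\beta<\alpha$.

Define a $2$-family $\Phi$ recursively. At stage $\alpha$, use Lemma 2 to choose $U_\alpha$ with $dU_\alpha\equiv_\alpha\Phi|\alpha$, taking $U_\alpha$ small if possible. Put
$$\Phi^\alpha=U_\alpha+5r_\alpha\Theta_\alpha,$$
with pointwise multiplication. As before, (1) shows that the recursion continues and that $\Phi$ is coherent.

Suppose that $\Phi\equiv d\Psi$. For each $\beta$, choose $c(\beta)<\omega_2$ with $|\Psi(\beta)|\le^*r_{c(\beta)}$, and take $\alpha\in S$ closed under $c$. Then $\Psi|\alpha$ is a small candidate for $U_\alpha$, so $U_\alpha$ is small too. By (2), for each $\beta<\alpha$,
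$$\big|\Psi(\alpha)+5r_\alpha\Theta_\alpha(\beta)\big|=\big|\Psi(\beta)-U_\alpha(\beta)\big|\le2r_\alpha$$
almost everywhere on $x_\beta\cap x_\alpha$. Rounding $-\Psi(\alpha)/(5r_\alpha)$ pointwise to a nearest integer therefore gives a trivialization of $\Theta_\alpha$ on $X_\alpha$, a contradiction. ∎
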